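\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\ov}{\overline}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\GL}{GL}
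\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The $p$-adic Hermitian Maass lift by level raising}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F55}
\keywords{$p$-adic automorphic forms, Hermitian modular forms, Maass lift, $p$-stabilization}

\begin{abstract}
Let $K$ be an imaginary quadratic field of discriminant $-D$. Under certain
conditions on $K$ and $p$, Berger and Klosin extended the Hermitian Maass lift of
Kojima, Gritsenko and Krieg to $p$-oldforms of level $Dp$, and used the extension
to lift Hida families to $\mathrm{U}(2,2)$. We give a short proof of both results.
It rests on a closed formula, which obtains the lift of a $p$-oldform from lifts
of level one by the substitution $Z\mapsto pZ$ and $p+1$ substitutions
$Z\mapsto AZA^*$. The formula is proved by counting lines in $\bfF_p^2$.
\end{abstract}

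\maketitle

\section{Introduction}

Hida \cite{Hida86} showed that ordinary eigenforms move in $p$-adic families, and
one may ask of any explicit lifting of modular forms whether it can be applied to
a whole family at once. Stevens \cite{Stevens94} answered this for the Shintani
lifting. The Saito--Kurokawa and Ikeda lifts were then treated by Guerzhoy
\cite{Guerzhoy00} and Kawamura \cite{Kawamura10}, who $p$-stabilize the lift of
level one and interpolate the resulting Fourier coefficients.

The Hermitian Maass lift \cite{Kojima82,Gritsenko90,Krieg91} is attached to an
imaginary quadratic field $K$ of discriminant $-D$. It takes a cusp form of level
$D$ in a certain plus-space to a form of level one on $\mathrm{U}(2,2)$. The main
theorem of Berger and Klosin (\cite{BK} Theorem 6.3, with Theorem 6.1)
interpolates this lift along a Hida family, when $D$ is prime, $K$ has class
number one and $p$ splits in $K$. Most of their work goes into constructing the
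forms to be interpolated, namely the lifts of $p$-old plusforms of level $Dp$
(\cite{BK} Theorem 4.4). For this they rebuild the lift in higher level. They find
generators of $\Gamma_0^{(2)}(N)$, identify the Maass space with a space of Jacobi
forms of level $N$, and compare theta multipliers on $\Gamma_0(p)$ by means of
Gauss sums. Vu \cite{Vu18} later lifted the entire plus-space of level $DN$, for
any $N$ prime to $D$. That proof also works with theta multipliers and Gauss sums,
and it takes the passage from Jacobi forms to Hermitian forms from \cite{BK}.

We show that for the theorem of Berger and Klosin nothing has to be rebuilt.
Write $p=\pi\ov\pi$, and let $L_1(g)$ be the classical lift of a plusform $g$ of
weight $k-1$ and level $D$. Then the lifts of level $p$ of $g(\tau)$ and of
$g(p\tau)$ are, respectively,
\[
L_1(g)(Z)-p^{k-1}L_1(g)(pZ)
\qquad\text{and}\qquad
\sum_{A}L_1(g)(AZA^*)-p\,L_1(T_pg)(pZ),
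\]
where $A$ runs over $p+1$ triangular matrices of determinant $\pi$, one for each
line in $\bfF_p^2$. The sum over $A$ is modular because $\Gamma_0^{(2)}(p)$
permutes these lines. The Fourier coefficients come out correctly because a
subspace of $\bfF_p^2$ is contained in $0$, $1$ or $p+1$ of them. The only result
about Hermitian modular forms that we quote is Krieg's theorem in level one, on
which \cite{BK} also relies.

The interpolation meets a second obstacle: the plusform attached to a newform $h$
is $h-h^c$, which involves complex conjugation. Here we keep the formulas of
\cite{BK}. They are justified there by the local behaviour at $D$ of the Galois
representation of the family. We observe that it is enough to know that the $D$th
coefficient of the family is a unit, and this can be read off from one
specialization.

The idea of modifying the lift of level one is that of
\cite{Guerzhoy00,Kawamura10}; for Saito--Kurokawa lifts of oldforms see also
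\cite{CdVP22,AnambyDas24}. In \cite{BK} Remark 4.6 this route is set aside for
want of a suitable $p$-stabilization of Hermitian forms. The sum over $A$ is a
Hecke operator of the Levi subgroup $\GL_2$, of a kind familiar from the work of
Andrianov \cite{Andrianov74} and Gritsenko \cite{Gritsenko90}. Our contribution is
the second formula above, which we have not found in the literature, and the proof
it provides. The isomorphism with Jacobi forms of level $N$ (\cite{BK} Theorem
2.8) is neither used nor reproved, and the method does not reach the $p$-newforms
covered by \cite{Vu18}.

The paper is arranged as follows. Section \ref{levelone} fixes notation and states
Krieg's theorem. Section \ref{operators} contains the two computations with lines.
In section \ref{oldforms} we deduce the lift of $p$-old plusforms (Theorem
\ref{lift}), for any $K$ and any prime $p\nmid D$ which is the norm of an integer
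of $K$. In section \ref{interpolation} we take $D$ prime and $p$ odd and obtain the
$\Lambda$-adic lift (Theorems \ref{family} and \ref{main}). These hypotheses
include all the cases treated in the corresponding theorems of \cite{BK}.

\section{The Maass space and the lift of level one}\label{levelone}

Let $K\subset\bfC$ be an imaginary quadratic field of discriminant $-D$, with ring
of integers $\Oo$, quadratic character $\chi$ and inverse different
$\mD^{-1}=\frac{1}{\sqrt{-D}}\Oo$. Throughout, $k$ is a positive multiple of
$\#\Oo^\times$, and $X^*$ denotes the conjugate transpose of a matrix $X$.

Put $J=\smat{0&-I_2\\ I_2&0}$ and $G=\{\gamma\in\GL_4(K)\mid\gamma^*J\gamma=J\}$.
We write $\gamma=\smat{a&b\\ c&d}\in G$ in $2\times2$ blocks and let it act on
functions on the half-space $\{Z\in M_2(\bfC)\mid (Z-Z^*)/2i>0\}$ by
\[
(F|_k\gamma)(Z)=\det(cZ+d)^{-k}F\bigl((aZ+b)(cZ+d)^{-1}\bigr).
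\]
The $\gamma\in G\cap M_4(\Oo)$ with $c\equiv0\pmod N$ form the group
$\Gamma_0^{(2)}(N)$, and $\mM_k(N)$ is the space of holomorphic functions that it
fixes. Such a function has an expansion $F=\sum_{T\ge0}C_F(T)q^T$, where
$q^T=\exp(2\pi i\tr TZ)$ and $T$ lies in
\[
\mS=\left\{\mat{l&t\\ \ov t&m}\;\middle|\; l,m\in\bfZ,\ t\in\mD^{-1}\right\}.
\]
This lattice is dual, under the trace, to the lattice of Hermitian matrices over
$\Oo$. Hence $X^*\mS X\subset\mS$ for $X\in M_2(\Oo)$. Let $\mS_+$ be the set of
positive definite elements of $\mS$. For $0\ne T\in\mS$ put
$\Delta(T)=D\det T\in\bfZ$, and let $\epsilon(T)$ be the largest integer $e$ with
$T\in e\mS$. Following \cite{BK}, the \emph{Maass space} $\mM_k^*(N)$ consists of
the $F\in\mM_k(N)$ for which some function $\alpha^*\colon\bfZ_{\ge0}\to\bfC$
satisfies
\begin{equation}\label{maass}
C_F(T)=\sum_{\substack{d\mid\epsilon(T)\\ \gcd(d,N)=1}}
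d^{k-1}\alpha^*\bigl(\Delta(T)/d^2\bigr)
\qquad(T\ge0,\ T\neq0).
\end{equation}

On the elliptic side we need the numbers
\[
r(n)=\#\{u\in\mD^{-1}/\Oo\mid Du\ov u\equiv-n \pmod D\},
\]
called $a_D(n)$ in \cite{Krieg91,BK}. We have $r(\Delta(T))\ne0$ for all $T\in\mS$,
as one sees by taking $u=t$. The \emph{plus-space} $S^+_{k-1}(DN,\chi)$ consists of
the cusp forms $f=\sum a_n(f)q^n\in S_{k-1}(DN,\chi)$ such that $a_n(f)=0$ whenever
$r(n)=0$.

\begin{definition}\label{defL}
Let $f=\sum_{n\ge1}a_n(f)q^n$ be a formal power series. Put
\[
\alpha_f^*(n)=-i\sqrt D\;\frac{a_n(f)}{r(n)}
\]
if $n$ is a positive integer with $r(n)\ne0$, and $\alpha_f^*(n)=0$ for all other
$n\in\bfQ$. Define the formal series
\[
\Phi_f(Z)=\sum_{T\in\mS_+}\alpha_f^*(\Delta(T))\,q^T,
\qquad
L_N(f)(Z)=\sum_{\substack{d\ge1\\ \gcd(d,N)=1}}d^{k-1}\Phi_f(dZ).
\]
\end{definition}

The coefficient of $q^T$ in $L_N(f)$ is the right side of \eqref{maass} with
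$\alpha^*=\alpha_f^*$. So $L_N(f)$ belongs to $\mM_k^*(N)$ as soon as it is the
expansion of an element of $\mM_k(N)$. In level one this is the following classical
result.

\begin{thm}[Krieg \cite{Krieg91}, sections 3 and 6; see also \cite{Ikeda08},
sections 15 and 16]\label{krieg}
If $g\in S_{k-1}^+(D,\chi)$, then $L_1(g)\in\mM_k(1)$.
\end{thm}

\section{Some properties of two level-raising operators}\label{operators}

For the rest of the paper $p\nmid D$ is a prime of the form $p=\pi\ov\pi$ with
$\pi\in\Oo$. If $K$ has class number one, this just says that $p$ splits. Thus
$\chi(p)=1$, the elements $\pi$ and $\ov\pi$ are coprime, and $\Oo/\pi=\bfF_p$.
Multiplication by $\pi$ permutes $\mD^{-1}/\Oo$ and multiplies $Du\ov u$ by $p$, so
\begin{equation}\label{rp}
r(pn)=r(n).
\end{equation}
On power series in $q$ we have the usual operators
\[
U\sum a_nq^n=\sum a_{pn}q^n,\qquad V\sum a_nq^n=\sum a_nq^{pn},\qquad
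T_p=U+p^{k-2}V.
\]
The last one is the Hecke operator on $S_{k-1}(D,\chi)$. By \eqref{rp} all three
respect the plus condition, and for integers $n\ge1$ we have
\begin{equation}\label{alphaUV}
\alpha^*_{Uf}(n)=\alpha^*_f(pn),\qquad \alpha^*_{Vf}(n)=\alpha_f^*(n/p).
\end{equation}

On the Hermitian side we set
\[
(VF)(Z)=F(pZ),\qquad (RF)(Z)=\sum_{A\in\mR}F(AZA^*),
\]
where
\[
\mR=\left\{\mat{1&j\\0&\pi}\;\middle|\;0\le j<p\right\}\cup
\left\{\mat{\pi&0\\0&1}\right\}.
\]
These operators also act on formal series, by $Vq^T=q^{pT}$ and
$Rq^T=\sum_Aq^{A^*TA}$.

Each $A\in\mR$ has determinant $\pi$, so $\pi A^{-1}\in M_2(\Oo)$. Its rows span a
line $\ell_A\subset\bfF_p^2$ modulo $\pi$, and every line occurs exactly once. The
row vector $(x,y)A^{-1}$ equals $(x,(y-jx)/\pi)$ or $(x/\pi,y)$. Therefore, if
$X\in M_2(K)$ is integral at $\pi$, then
\begin{equation}\label{rows}
XA^{-1}\text{ is integral at }\pi
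\iff\text{the rows of }X\bmod\pi\text{ lie on }\ell_A .
\end{equation}

\subsection{Modularity}

\begin{prop}\label{modular}
The operators $V$ and $R$ map $\mM_k(1)$ into $\mM_k(p)$.
\end{prop}

\begin{proof}
Let $F\in\mM_k(1)$ and $\gamma=\smat{a&b\\ c&d}\in\Gamma_0^{(2)}(p)$. Since
$\gamma'=\smat{a&pb\\ c/p&d}$ lies in $\Gamma_0^{(2)}(1)$, we have
$(VF)|_k\gamma=V(F|_k\gamma')=VF$.

Put $m(A)=\diag(A,(A^*)^{-1})\in G$, so that $RF=\ov\pi^{\,-k}\sum_AF|_km(A)$. The
relation $d^*a-b^*c=I_2$ shows that $a$ and $d^*$ are inverse to each other modulo
$\pi$. Hence there is a permutation $A\mapsto B$ of $\mR$ with $\ell_Aa=\ell_B$ and
$\ell_Bd^*=\ell_A$. Consider
\[
m(A)\,\gamma\,m(B)^{-1}=
\mat{AaB^{-1}&AbB^*\\[2pt]
(\pi A^{-1})^*\,(c/p)\,(\pi B^{-1})&(Bd^*A^{-1})^*}.
\]
The off-diagonal blocks are products of integral matrices. The diagonal blocks are
integral by \eqref{rows}, as $A^{-1}$ and $B^{-1}$ are integral away from $\pi$. So
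this element lies in $\Gamma_0^{(2)}(1)$, and $F|_km(A)\gamma=F|_km(B)$. Summing
over $A$ gives $(RF)|_k\gamma=RF$.
\end{proof}

\subsection{The key identity}

\begin{prop}\label{key}
For every $f\in q\bfC[[q]]$ one has
\[
R\,L_1(f)=L_1(Vf)+p\,VL_1(Uf).
\]
\end{prop}

\begin{proof}
Both $R$ and $V$ commute with the substitutions $Z\mapsto dZ$, so it suffices to
prove that
\begin{equation}\label{keyPhi}
R\Phi_f=\Phi_{Vf}+p\,V\Phi_{Uf}.
\end{equation}
Fix $T\in\mS_+$ and put $T_A=(A^*)^{-1}TA^{-1}$. The coefficient of $q^T$ in
$R\Phi_f$ is $n(T)\,\alpha_f^*(\Delta(T)/p)$, where $n(T)$ is the number of
$A\in\mR$ with $T_A\in\mS$.

We have $pT_A=(\pi A^{-1})^*T(\pi A^{-1})\in\mS$ and $p\nmid D$. So $T_A\in\mS$ if
and only if $T_A$ is integral at $\pi$ and at $\ov\pi$. These two conditions are
equivalent to each other because $T_A$ is Hermitian. Since $\det A^*=\ov\pi$ is a
unit at $\pi$, they hold exactly when $TA^{-1}$ is integral at $\pi$. By
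\eqref{rows}, $n(T)$ is thus the number of lines in $\bfF_p^2$ containing the rows
of $T\bmod\pi$. It equals $0$, $1$ or $p+1$ according as $T\bmod\pi$ has rank $2$,
$1$ or $0$.

In rank $2$ we have $p\nmid\Delta(T)$, so $\alpha_f^*(\Delta(T)/p)=0$. Rank $0$
means that $T\in p\mS$, again because $T$ is Hermitian. Hence
\[
R\Phi_f=\sum_{T\in\mS_+}\alpha_f^*(\Delta(T)/p)\,q^T
+p\sum_{T\in p\mS_+}\alpha_f^*(\Delta(T)/p)\,q^T .
\]
By \eqref{alphaUV} and $\Delta(pT)=p^2\Delta(T)$, the two sums are $\Phi_{Vf}$ and
$V\Phi_{Uf}$. This proves \eqref{keyPhi}.
\end{proof}

\section{Lifting the $p$-old plusforms}\label{oldforms}

We keep the assumptions of section \ref{operators}. Let
$S_{k-1}^+(Dp,\chi)^{p\text{-old}}$ be the space of plusforms which can be written as
$g_1+Vg_2$ with $g_1,g_2\in S_{k-1}(D,\chi)$. In order to apply Theorem \ref{krieg}
we first check that the plus condition passes to $g_1$ and $g_2$. This is
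\cite{BK} Lemma 4.1(3); we prove it by a standard finite-dimensionality argument.

\begin{lemma}\label{old}
If $g_1,g_2\in S_{k-1}(D,\chi)$ and $g_1+Vg_2$ is a plusform, then $g_1$ and $g_2$
are plusforms.
\end{lemma}

\begin{proof}
Put $g^\flat=\sum_{r(n)=0}a_n(g)q^n$. By \eqref{rp} the map $g\mapsto g^\flat$
commutes with $U$ and $V$. So the finite-dimensional space
$W=\{g^\flat\mid g\in S_{k-1}(D,\chi)\}$ is stable under $T_p$. It contains
$w=g_2^\flat$ and $Vw=-g_1^\flat$. As $UV=1$, we have
\[
p^{k-2}V^{j+2}w=T_pV^{j+1}w-V^jw,
\]
so $W$ contains $V^jw$ for all $j\ge0$. If $w$ were nonzero, these series would
have distinct orders of vanishing at $q=0$ and would be linearly independent. Hence
$g_2^\flat=0$ and $g_1^\flat=0$.
\end{proof}

\begin{thm}[cf.\ \cite{BK} Theorem 4.4]\label{lift}
For $f\in S_{k-1}^+(Dp,\chi)^{p\text{-old}}$ the series $F_f:=L_p(f)$ lies in
$\mM_k^*(p)$ and satisfies \eqref{maass} with $\alpha^*=\alpha^*_f$. The
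\emph{Maass lift} $f\mapsto F_f$ is $\bfC$-linear and injective. If $f=g_1+Vg_2$
with $g_1,g_2\in S_{k-1}(D,\chi)$, then
\begin{equation}\label{formula}
F_f=(1-p^{k-1}V)L_1(g_1)+R\,L_1(g_2)-p\,VL_1(T_pg_2).
\end{equation}
\end{thm}

\begin{proof}
Removing the terms with $p\mid d$ from the definition of $L_1$ gives
\[
L_p=(1-p^{k-1}V)L_1 .
\]
Now apply Proposition \ref{key} to $g_2$ and substitute
$Ug_2=T_pg_2-p^{k-2}Vg_2$. We get
\[
R\,L_1(g_2)-p\,VL_1(T_pg_2)=(1-p^{k-1}V)L_1(Vg_2)=L_p(Vg_2).
\]
This proves \eqref{formula} as an identity of formal series. By Lemma \ref{old} the
forms $g_1$, $g_2$ and $T_pg_2$ lie in $S^+_{k-1}(D,\chi)$. The right side of
\eqref{formula} is therefore in $\mM_k(p)$, by Theorem \ref{krieg} and Proposition
\ref{modular}. The relation \eqref{maass} and linearity are built into Definition
\ref{defL}.

Finally let $n\ge1$ with $r(n)\neq0$. Then $n=D(l-u\ov u)$ for some $l\in\bfZ$ and
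$u\in\mD^{-1}$, and the coefficient of $F_f$ at $\smat{l&u\\ \ov u&1}$ is
$\alpha_f^*(n)$. So $F_f$ determines the plusform $f$.
\end{proof}

\begin{rem}
It is noted in \cite{BK} Remark 4.5 that $L_1(g)(pZ)$ is not the lift of
$g(p\tau)$. Indeed $Z\mapsto pZ$ multiplies the index $\Delta(T)$ by $p^2$, while
$Z\mapsto AZA^*$ multiplies it by $p$. Formula \eqref{formula} also supplies the
$p$-stabilization procedure discussed in \cite{BK} Remark 4.6. Suppose that
$g\in S^+_{k-1}(D,\chi)$ satisfies $T_pg=(\alpha+\beta)g$ with
$\alpha\beta=p^{k-2}$, and let $f=g-\beta Vg$. Then \eqref{formula} becomes
\[
F_f=(1-\beta R+p\beta^2V)\,L_1(g).
\]
Since $Uf=\alpha f$, formulas \eqref{maass} and \eqref{alphaUV} give
$C_{F_f}(pT)=\alpha^2C_{F_f}(T)$, in agreement with \cite{BK} Proposition 5.3.
\end{rem}

\section{The $p$-adic interpolation}\label{interpolation}

In this section we assume in addition that $D$ is prime and $p$ is odd, and we fix
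an isomorphism $\ov\bfQ_p\cong\bfC$. The elements $x/\sqrt{-D}$ with $x\bmod D$
represent $\mD^{-1}/\Oo$, so
\begin{equation}\label{rprime}
r(n)=\#\{x\bmod D\mid x^2\equiv-n\}=1-\chi(n).
\end{equation}
Fix a multiple $k_0$ of $\#\Oo^\times$. Since $p$ is odd and split,
$\#\Oo^\times$ divides $p-1$, and hence divides every $k\equiv k_0\pmod{p-1}$.

Let $\Oo_E$ be the ring of integers of a finite extension of $\bfQ_p$. Put
$\Lambda=\Oo_E[[1+p\bfZ_p]]$, and let $\bfI$ be the integral closure of $\Lambda$
in a finite extension of its field of fractions. Then $\bfI$ is a domain which is
finite over the complete local ring $\Lambda$, so it is local. By a \emph{point
above $k$} we mean an extension $\nu\colon\bfI\to\ov\bfQ_p$ of the continuous
$\Oo_E$-algebra map on $\Lambda$ that sends each group element $[x]$ to $x^{k-2}$.
These are the maps $\nu'_{k-1}$ of \cite{BK}. They exist for every $k$ and take
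values in $\ov\bfZ_p$.

The object to be lifted is a Hida family
$\tilde\mF=\sum_{n\ge1}c_nq^n\in\bfI[[q]]$, that is, a primitive normalized ordinary
$\bfI$-adic cuspidal eigenform, of tame level $D$ and character
$\chi\omega^{k_0-2}$. Here $\omega$ is the Teichm\"uller character. In \cite{BK} it
is the family through a given ordinary eigenform in $S_{k_0-1}(Dp,\chi)$. We use
only the following basic property of such a family (see \cite{Hida86} and
\cite{Wiles88} section 1.4; the specializations are old at $p$ by \cite{Miyake89}
Theorem 4.6.17).

\begin{quote}
There is a finite set $\mA$ such that, for every $k>2$ with
$k\equiv k_0\pmod{p-1}$ and $k\notin\mA$, and every point $\nu$ above $k$,
\[
\nu(\tilde\mF)=h_\nu-\beta_\nu Vh_\nu .
\]
Here $h_\nu\in S_{k-1}(D,\chi)$ is a normalized ordinary newform and $\beta_\nu$ is
the non-unit root of $X^2-a_p(h_\nu)X+p^{k-2}$.
\end{quote}

We call these points $\nu$ \emph{admissible}. For an integer $d$ prime to $p$ put
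$\kappa(d)=\omega(d)^{k_0-2}[d/\omega(d)]\in\Lambda$. At an admissible point above
$k$ we have
\begin{equation}\label{kappa}
\nu(\kappa(d))=d^{k-2}.
\end{equation}

We also recall some facts about a normalized newform
$h=\sum a_nq^n\in S_{k-1}(D,\chi)$ (\cite{Miyake89} sections 4.5 and 4.6, in
particular (4.6.17) and Theorem 4.6.17). The $a_n$ are algebraic integers, the
series $h^c=\sum\ov{a_n}q^n$ lies in $S_{k-1}(D,\chi)$, and for $D\nmid m$ and
$s\ge0$ one has
\begin{equation}\label{newform}
a_{mD^s}=a_ma_D^s,\qquad \ov{a_m}=\chi(m)a_m,\qquad a_D\ov{a_D}=D^{k-2}.
\end{equation}
By \eqref{rprime} and \eqref{newform}, $h-h^c$ is a plusform. So for admissible
$\nu$ above $k$ we may define
\[
f_\nu=(1-\beta_\nu V)(h_\nu-h_\nu^c)\in S_{k-1}^+(Dp,\chi)^{p\text{-old}} .
\]

\begin{thm}[cf.\ \cite{BK} Theorem 6.1]\label{family}
There is a series $\mF=\sum_{n\ge1}b_nq^n\in\bfI[[q]]$ such that $\nu(\mF)=f_\nu$
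for every admissible $\nu$.
\end{thm}

\begin{proof}
Let $\nu$ be admissible and write $a_n=a_n(h_\nu)$. As $p\nmid D$, we have
$\nu(c_D)=a_D$, and this is a $p$-adic unit by \eqref{newform}. The preimage under
$\nu$ of the maximal ideal of $\ov\bfZ_p$ is a prime of $\bfI$ lying over the
maximal ideal of $\Lambda$, so it is the maximal ideal of $\bfI$. Hence
$c_D\in\bfI^\times$. We may therefore set
\[
c_D'=\kappa(D)/c_D,\qquad
b_{mD^s}=c_m\bigl(c_D^s-\chi(m)(c_D')^s\bigr)\quad(D\nmid m,\ s\ge0).
\]
These elements of $\bfI$ do not depend on $\nu$. By \eqref{kappa} and
\eqref{newform} we have $\nu(c_D')=\ov{a_D}$. Put $a_{m/p}=0$ if $p\nmid m$. Using
\eqref{newform} and $\chi(p)=1$ we obtain
\[
a_{mD^s}(f_\nu)=(a_m-\beta_\nu a_{m/p})\bigl(a_D^s-\chi(m)\ov{a_D}^{\,s}\bigr)
=\nu(b_{mD^s}).\qedhere
\]
\end{proof}

\begin{thm}[cf.\ \cite{BK} Theorem 6.3]\label{main}
There is a formal series $F_\mF=\sum_{T\in\mS}\mC(T)q^T$ with coefficients in
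$\bfI$ such that, for every admissible point $\nu$ above $k$, the series
$\nu(F_\mF)$ is the Fourier expansion of the Maass lift
$F_{\nu(\mF)}\in\mM_k^*(p)$. This lift is nonzero if and only if
$h_\nu\ne h_\nu^c$.
\end{thm}

\begin{proof}
As $p$ splits in $K$, the number $i\sqrt D$ lies in $\bfZ_p$. The nonzero values of
$r$ are $1$ and $2$, which are units in $\bfZ_p$. So we may put $\mC(T)=0$ for
$T\notin\mS_+$ and
\[
\mC(T)=-i\sqrt D\sum_{\substack{d\mid\epsilon(T)\\ p\nmid d}}
d\,\kappa(d)\,\frac{b_{\Delta(T)/d^2}}{r(\Delta(T)/d^2)}\ \in\bfI
\qquad(T\in\mS_+).
\]
By \eqref{kappa} and Theorem \ref{family} we have $\nu(F_\mF)=L_p(f_\nu)$. By
Theorem \ref{lift} this is the form $F_{f_\nu}\in\mM_k^*(p)$. The last assertion
holds because both the Maass lift and the operator $1-\beta_\nu V$ on $q\bfC[[q]]$
are injective.
\end{proof}

\end{document}
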